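\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\keb}{\mathrm{KE}_\beta}
\newcommand{\Aut}{\mathrm{Aut}^\circ}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Conic K\"ahler-Einstein metrics near the critical angle]{Conic K\"ahler-Einstein metrics near the critical angle:\\ a proof without gluing}
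\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold and let $D$ be a smooth K\"ahler-Einstein divisor with $-K_X\sim_{\mathbb Q}\alpha D$, $\alpha>1$, whose holomorphic vector fields extend to $X$. A theorem of Biquard and Guenancia provides conic K\"ahler-Einstein metrics on $(X,D)$ for angles slightly above a critical value, together with their Gromov-Hausdorff limit and the rate at which the Tian-Yau metric bubbles off. We give a short proof, starting from the global potential $\log(1+\ep\Phi)$, where $\Phi$ is the Tian-Yau potential. We also correct the statement: it holds if and only if the Calabi-Yau volume form of $X\setminus D$ is invariant under $\Aut(X,D)$. This is automatic when $\Aut(D)$ is trivial or semisimple, and it fails for a linear section of the spinor tenfold.
\end{abstract}

\maketitle
\tableofcontents

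\section{Introduction}

\subsection{Cone singularities and the critical angle}
Let $X$ be a Fano manifold of dimension $n\ge2$ and let $D$ be a smooth divisor with $-K_X\sim_{\mathbb Q}\alpha D$, where $\alpha>1$. As in \cite{BG}, we leave aside the pair formed by $\PP^n$ and a hyperplane. Then $\alpha<n+1$, so that
\[\beta_*:=\frac{\alpha-1}{n}\in(0,1).\]
A $\keb$ metric is a K\"ahler-Einstein metric of positive curvature on $M:=X\setminus D$ which is quasi-isometric near $D$ to the flat cone metric of angle $2\pi\beta$. Li and Sun \cite{LS} showed that such a metric can only exist when $\beta>\beta_*$. They also predicted its behavior as $\beta\searrow\beta_*$ for a conic in $\PP^2$, and Delcroix \cite{Del} confirmed the prediction. Biquard and Guenancia \cite{BG} treated general pairs by a gluing construction. Our aim is to reach their theorem by a much shorter route.

\subsection{Statement of the main theorem}

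\subsubsection{Varieties}
Let $L$ be the normal bundle of $D$, let $L^\times$ be the complement of the zero section, and let $\overline L=L\sqcup\{x_\infty\}$ be the one-point compactification. Following \cite{BG}, we denote by $j_0\in\mathbb N_{>0}\cup\{\infty\}$ the supremum of the integers $j$ for which the complex spaces $(D,\cO_X/\mathcal I_D^j)$ and $(D,\cO_L/\mathcal I_D^j)$ are isomorphic.

The multivalued $n$-form $\Omega$ with a pole of order $\alpha$ along $D$ defines a volume form $dV=i^{n^2}\Omega\wedge\overline\Omega$ on $M$, unique up to a factor. Every real holomorphic vector field $\xi$ on $X$ tangent to $D$ therefore satisfies $\mathcal L_\xi dV=\chi(\xi)\,dV$ for a constant $\chi(\xi)$. We consider the condition
\begin{equation}\label{F}\tag{F}
\chi=0,\quad\text{that is, $\Aut(X,D)$ preserves $dV$.}
\end{equation}

\subsubsection{Metrics}
We write $dd^c=i\partial\dbar$, $\Delta=\tr_\om dd^c$ and $|\partial u|^2=\tr_\om(i\partial u\wedge\dbar u)$. Suppose that $\Ric\om_D=\om_D$ for a K\"ahler form $\om_D$ on $D$. Let $h$ be a metric on $L$ with curvature $\om_D/(\alpha-1)$, and set $\Phi_L(\zeta)=|\zeta|_h^{-2\beta_*}$. Three metrics play a role.
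\begin{itemize}
\item The Ricci flat cone metric $dd^c\Phi_L$ on $L^\times$.
\item The metric $\om_{\beta_*,L}=dd^c\log(1+\Phi_L)$. It has Einstein constant $n+1$ and cone angle $2\pi\beta_*$ along $D$, and its completion is $\overline L$.
\item The Tian-Yau metric $\om_{\rm TY}$ \cite{TY}, which is the unique exact Ricci flat K\"ahler form on $M$ asymptotic to $dd^c\Phi_L$ at a polynomial rate \cite[\S3]{CH}. Like $h$, it is defined up to a positive factor.
\end{itemize}
We normalize $\keb$ metrics by
\[\Ric\om_\beta=\lambda\om_\beta\ \text{ on }M,\qquad\lambda:=n+1+t,\qquad t:=\frac{\beta-\beta_*}{\beta_*}.\]
Their cohomology class is then independent of $\beta$; multiplying by $\alpha/\beta_*$ makes it anticanonical.

\subsubsection{Results}

\begin{mthm}
Let $(X,D)$ be as above. Suppose that $D$ is K\"ahler-Einstein and that $\Aut(X,D)\to\Aut(D)$ is surjective. If \eqref{F} fails, then no $\keb$ metric exists for any $\beta\in(\beta_*,1)$. Otherwise, there is $\delta>0$ with the following properties.
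\begin{enumerate}
\item[1.] There is a $\keb$ metric $\om_\beta$ for every $\beta\in(\beta_*,\beta_*+\delta)$.
\item[2.] As $\beta\to\beta_*$, $(X,\om_\beta)$ converges to $(\overline L,\om_{\beta_*,L})$ in the Gromov-Hausdorff sense.
\item[3.] For a suitable choice of the factor in $\om_{\rm TY}$, we have $\ep_\beta^{-1}\om_\beta\to\om_{\rm TY}$ in $C^\infty_{\rm loc}(M)$, where
\[\ep_\beta=\begin{cases}
(\beta-\beta_*)^{\frac{\alpha-1}{nj_0}}&\text{if }j_0<\alpha-1,\\[2pt]
\big(\frac{\beta-\beta_*}{-\log(\beta-\beta_*)}\big)^{\frac1n}&\text{if }j_0=\alpha-1,\\[2pt]
(\beta-\beta_*)^{\frac1n}&\text{if }j_0>\alpha-1.
\end{cases}\]
\end{enumerate}
\end{mthm}

\begin{rem}
Items 1--3 are stated in \cite{BG} without condition \eqref{F}. The difference is a necessary correction.
\begin{enumerate}
\item By the first assertion, we obtain the theorem of \cite{BG} for every pair for which it is true. Section~\ref{sec ex}, which is not used in the proof, exhibits a pair which satisfies all the hypotheses of \cite{BG} and violates \eqref{F}.
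\item By Wahl's theorem \cite{Wah}, no nonzero holomorphic vector field on $X$ vanishes on $D$. Hence $\Aut(X,D)$ and $\Aut(D)$ have the same Lie algebra. As $\chi$ is a character, \eqref{F} holds whenever $\Aut(D)$ is trivial or semisimple.
\item This is the case covered by the argument of \cite{BG}. In \cite[\S7.4]{BG}, the first eigenfunctions of $D$ are eliminated by imposing invariance under the isometry group, but the potentials of central vector fields are invariant. Our proof allows a center.
\end{enumerate}
\end{rem}

\subsection{Strategy of proof}

\subsubsection{A global approximate solution}
Write $\om_{\rm TY}=dd^c\Phi$. The metric $dd^c\log(1+\ep\Phi)$ is defined on all of $M$ and has the expected behavior at both scales. Its Ricci potential is, up to sign and a constant, $\log(1+\ep H)$, where $H=\Phi-|\partial\Phi|^2$.

\subsubsection{The obstruction}
Bochner's formula gives $\Delta H=-|A|^2$, where $A=\dbar\,\mathrm{grad}^{1,0}\Phi$. One integration by parts then turns the obstruction coming from the dilations of $L$ into the relation
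\[t\sim\mathrm{const}\cdot\int_M\frac{|A|^2\,dV}{(\ep^{-1}+\Phi)^n}.\]
The sign is evident, and the three rates in item 3 reflect the decay of $A$.

\subsubsection{Solving the equation}
We treat the change of cone angle as an error which is small in $L^p$, and we apply Schauder's fixed point theorem in $C^0(X)$. By concavity, the nonlinear part of the Monge-Amp\`ere operator is quadratically small in $L^1$ without any bound on second derivatives. So the only uniform linear estimates required are a Sobolev and a Poincar\'e inequality.

\subsection{Comparison with \cite{BG}}
Two ideas are taken from \cite{BG}. One is to cancel the obstruction by varying $\ep$. The other is that $\int|A|^2$ governs its sign: this integral appears in \cite[\S6.1]{BG}, in analogy with \cite{BH}, when $j_0>\alpha-1$. We dispense with the Calabi Ansatz for $\beta>\beta_*$ and its expansion, the normal form of the tubular neighborhood, the formal perturbation of $\om_{\rm TY}$, the gluing, and the conic and weighted Schauder estimates uniform in $(\beta,\ep)$. No result of \cite{BG} is used. The general theorems we rely on are stated where they are needed. The link between the thickenings of $D$ and the convergence rate of $\om_{\rm TY}$ goes back to Li \cite{Li}.

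\section{The Tian-Yau potential}

\subsection{Charts near $D$}
A holomorphic chart $(z,w)\in\mathbb C\times\mathbb C^{n-1}$ with $D=(z=0)$ identifies its domain with an open subset of $L$, by $(z,w)\mapsto z\partial_z|_{(0,w)}$. We call a finite covering of $D$ by such charts a \emph{$j$-linear atlas} if the transition maps have the form
\[z'=g(w)\,z\,(1+O(z^j)),\qquad w'=\gamma(w)+O(z^j).\]
Every atlas is $1$-linear.

\begin{lem}\label{atlas}
If $j_0\le\alpha-1$, then $j_0$ is the largest $j$ for which a $j$-linear atlas exists. If $j_0>\alpha-1$, then a $j$-linear atlas exists for some $j>\alpha-1$.
\end{lem}

\begin{proof}
Lifting bundle coordinates of $L$ to $X$, we see that $j\le j_0$ if and only if some atlas satisfies $z'=g(w)z+O(z^j)$ and $w'=\gamma(w)+O(z^j)$. In particular a $j$-linear atlas forces $j\le j_0$. Conversely, let $2\le j\le j_0$ and write $z'=g(w)z(1+c(w)z^{j-1}+O(z^j))$. The terms $cz^{j-1}$ form a cocycle with values in $L^{1-j}$. If $n\ge3$, it is a coboundary by Kodaira vanishing, so multiplying each $z$ by a function $1+a(w)z^{j-1}$ makes the atlas $j$-linear.

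If $n=2$, then $X$ has index at least $2$. So $D$ is a conic in $\PP^2$, with $\alpha=3/2$, or the diagonal in $\PP^1\times\PP^1$, with $\alpha=2$. In the first case take $j=1$. In the second, charts with $z$ odd and $w$ even under the exchange of the factors form a $2$-linear atlas. In both cases $j_0\ge j>\alpha-1$.
\end{proof}

We fix a $j$-linear atlas as in the lemma, with $j=j_0$ if $j_0\le\alpha-1$, and we set
\[\nu:=j/\beta_*>1,\qquad R:=\Phi_L^{1/2}.\]
Thus $|z|^j$ is comparable to $R^{-\nu}$, and the three cases in item 3 are $\nu<n$, $\nu=n$ and $\nu>n$.

In this section, $O(\cdot)$ refers to coefficients in the frame $(z\partial_z,\partial_w)$ and its conjugate, and includes all derivatives along this frame. For functions and endomorphisms, this is the usual weighted decay on the cone. We fix a diffeomorphism $\Upsilon$ between neighborhoods of $D$ in $L$ and in $X$ which induces the identity on $D$ and on its normal bundle. In a chart, $\Upsilon(z,w)=(z+O(|z|^2),w+O(|z|))$. Hence $\Upsilon$ preserves $\log\Phi_L$ and the complex structure up to $O(|z|)=O(R^{-1/\beta_*})$.

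\subsection{Construction and asymptotics}
We use the following facts about an asymptotically conical K\"ahler manifold $(M,\om)$, see \cite[Theorem~2.1, \S2.2, \S2.3]{CH}. If $f=O(R^{-\kappa})$ with $2<\kappa<2n$, then each of the equations $(\om+dd^cu)^n=e^f\om^n$ and $\Delta u=f$ has a solution $u=O(R^{2-\kappa})$. Moreover, the Euclidean Sobolev inequality holds on $M$.

\begin{thm}\label{TY}
After multiplying $dV$ by a constant, there are $\sigma>0$ and a smooth strictly psh function $\Phi\ge0$ on $M$ with $(dd^c\Phi)^n=dV$ and the following properties, where the metric is $\om_{\rm TY}=dd^c\Phi$ and $A=\dbar\,\mathrm{grad}^{1,0}\Phi$.
\begin{enumerate}
\item[(i)] In each chart, $\Phi=\Phi_L(1+O(R^{-1-\sigma}))$.
\item[(ii)] The function $H=\Phi-|\partial\Phi|^2$ satisfies $\Delta H=-|A|^2$, $H\ge0$ and $H=O(R^{-\sigma})$.
\item[(iii)] There is $c>0$ such that, as $r\to\infty$,
\[N(r):=\int_{\Phi\le r}|A|^2dV\sim\begin{cases}c\,r^{n-\nu}&\text{if }\nu<n,\\ c\log r&\text{if }\nu=n,\\ c&\text{if }\nu>n.\end{cases}\]
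\end{enumerate}
\end{thm}

\begin{proof}
{\it Step 1. Existence.}
Say that a function has \emph{type $j$} if it reads $\mathrm{Re}(a(w)z^j)$ with $a$ smooth. The $i$-th chart carries a copy $\Phi_i$ of $\Phi_L$; let $dV_i=(dd^c\Phi_i)^n$. On overlaps, $\Phi_i/\Phi_k$ and $dV_i/dV_k$ have the form
\begin{equation}\label{type}
1+(\text{type }j)+O(|z|^{j+1}).
\end{equation}
The functions $\log(dV_i/dV)$ are pluriharmonic across $D$ and agree modulo $O(|z|^j)$. Their restrictions to $D$ glue to a constant, which we make zero by rescaling $dV$. If their lowest order terms in $z$ had degree $0<k<j$, they would define a nonzero holomorphic section of $L^{-k}$, which is impossible. So $dV_i/dV$ has the form \eqref{type} too. Patching the $\Phi_i$ with a partition of unity, we obtain $\Phi_0$ near $D$ with
\[(dd^c\Phi_0)^n=\big(1+e+O(|z|^{j+1})\big)\,dV,\]
where $e$ is a function of type $j$ on $L$.

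When $\nu\le n$, we remove $e$ by a linear correction, as in \cite{TY,CH}. On the cone, $e'\mapsto\Delta(\Phi_Le')$ preserves functions of type $j$. On the link it acts as a multiple of the Riemannian Laplacian plus $(2-\nu)(2n-\nu)$. This constant is less than $2n-1$, which is Lichnerowicz's lower bound for the first eigenvalue of the link. Since $e$ has mean zero on the link, we can solve $\Delta(\Phi_Le')=-e$ with $e'$ of type $j$. We then define $\Phi_0$ by patching the $\Phi_i(1+e')$ instead.

Extend $\Phi_0$ to a strictly psh function on $M$, by taking a regularized maximum with $C-\log|s_D|^2$. Here $s_D$ is a defining section of $D$, and the metric on $\cO(D)$ has positive curvature. Then $dd^c\Phi_0$ is asymptotically conical via $\Upsilon$. Choose $\kappa<2n$ with
\[n<\kappa<\nu\quad\text{if }\nu>n,\qquad\quad\max(2,\nu)<\kappa<\nu+1/\beta_*\quad\text{if }\nu\le n.\]
We have $(dd^c\Phi_0)^n=(1+O(R^{-\kappa}))\,dV$, so there is an exact solution $\Phi=\Phi_0+O(R^{2-\kappa})$. In each chart,
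\begin{equation}\label{exp}
\Phi=\Phi_L\big(1+(\text{type }j)+O(R^{-\kappa})\big).
\end{equation}
This gives (i) for small $\sigma$, and (i) remains true if a constant is added to $\Phi$.

\smallskip
{\it Step 2. The function $H$.}
Since $\Ric\om_{\rm TY}=0$ and $dd^c\Phi=\om_{\rm TY}$, Bochner's formula reads $\Delta|\partial\Phi|^2=n+|A|^2$. Thus $\Delta H=-|A|^2$. On the cone, $A$ and $H$ vanish, so (i) gives $A=O(R^{-1-\sigma})$ and $H=O(R^{1-\sigma})$. Solve $\Delta H_0=-|A|^2$ with $H_0=O(R^{-\sigma})$. The function $H-H_0$ is harmonic and has sublinear growth, so it is constant by the Cheng-Yau gradient estimate \cite{CY}. We subtract this constant from $\Phi$. Then $H=H_0\ge0$ by the maximum principle, and $\Phi\ge H\ge0$.

\smallskip
{\it Step 3. The size of $A$.}
By \eqref{exp}, the vector field $W=-\beta_*\,\mathrm{grad}^{1,0}\Phi$ satisfies
\[W=z\partial_z+z^jW'+\bar z^jW''+O(R^{-\kappa}),\]
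where the coefficients of $W'$ and $W''$ are smooth functions of $w$. If $A$ vanished identically, $W$ would extend to a nonzero holomorphic vector field on $X$ vanishing on $D$, contrary to \cite{Wah}. If $\nu>n$, then $|A|^2=O(R^{-2\kappa})$ is integrable, and (iii) follows.

Suppose now that $\nu\le n$, so that $\kappa>\nu$. We have
\[-\beta_*A=z^j\,\dbar W'+\bar z^j\Big(\dbar W''+j\frac{d\bar z}{\bar z}\otimes W''\Big)+O(R^{-\kappa}).\]
Therefore $|A|^2=R^{-2\nu}(a+o(1))$ for a continuous function $a\ge0$ on the link, and (iii) holds unless $a\equiv0$. In that case $W''=0$ and $W'=p(w)z\partial_z+q(w)\cdot\partial_w$ is holomorphic, in every chart. Replace the coordinates by $z(1-pz^j/j)$ and $w-qz^j/j$. In all the new charts, $W=z\partial_z+o(|z|^j)$. On overlaps, the holomorphic functions $z\partial_z\log(z'/z)$ and $z\partial_zw'$ are then $o(|z|^j)$. So the new atlas is $(j+1)$-linear, which contradicts Lemma~\ref{atlas}.
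\end{proof}

\section{The approximate solution and linear analysis}

\subsection{The Ansatz}
For $0<\ep\le1$, set
\[x=\ep\Phi,\qquad y=\frac{x}{1+x},\qquad\vp_\ep=\log(1+x),\qquad\om_\ep=dd^c\vp_\ep.\]
Relative to $\ep\om_{\rm TY}$, the form $\om_\ep$ has eigenvalue $(1+\ep H)/(1+x)^2$ on the complex line spanned by $\nabla\Phi$, and $1/(1+x)$ on its orthogonal complement. It is therefore a K\"ahler form on $M$, and
\begin{equation}\label{vol}
\om_\ep^n=\ep^n\,(1+\ep H)\,e^{-(n+1)\vp_\ep}\,dV.
\end{equation}

The function $\vp_\ep+\beta_*\log|s_D|^2$ extends continuously to $X$. Hence $\om_\ep$ is a positive current with continuous potentials, in a K\"ahler class of volume $\cV=(2\pi\beta_*)^n(D^n)$. We use freely the Bedford-Taylor calculus for bounded $\om_\ep$-psh functions \cite{GZ}: such functions have finite Dirichlet integral, integration by parts is valid, and the measures involved do not charge $D$. From now on, unless stated otherwise, $\Delta$ and $|\partial u|$ refer to $\om_\ep$. Integrals without a specified measure and the norms $\|\cdot\|_q$ refer to the probability measure $\mu_\ep=\om_\ep^n/\cV$.

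By \eqref{vol}, the equation $(dd^c\vp)^n=Z^{-1}\ep^ne^{-\lambda\vp}dV$ for $\vp=\vp_\ep+u$ and a constant $Z>0$ reads
\begin{equation}\label{MA}
(\om_\ep+dd^cu)^n=Z^{-1}e^{-\lambda u-f}\om_\ep^n,\qquad f:=t\vp_\ep+\log(1+\ep H)\ge0.
\end{equation}
Let $u$ be a bounded $\om_\ep$-psh solution, with $\beta_*<\beta<1$. Then $\psi=\vp+\beta_*\log|s_D|^2$ is a bounded potential relative to a smooth K\"ahler form. As $\lambda\beta_*-\alpha=\beta-1$, its Monge-Amp\`ere measure is $e^{-\lambda\psi}|s_D|^{2\beta-2}$ times a smooth volume form. By \cite[Theorem~A]{GP}, any bounded solution of such an equation defines a smooth metric on $M$ with cone angle $2\pi\beta$ along $D$. So $\om_\ep+dd^cu$ is a $\keb$ metric.

\subsection{Comparison with the cone}
Let $g_\ep$ and $g_*$ be the Riemannian metrics of $\om_\ep$ and $\om_{\beta_*,L}$. On $L^\times$ we set $y=\Phi_L/(1+\Phi_L)$ and $\om_B=dd^c\log\Phi_L=\om_D/n$. Then
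\begin{equation}\label{model}
\om_{\beta_*,L}=y\,\om_B+\frac{i\partial y\wedge\dbar y}{y(1-y)},
\end{equation}
and $\mu_*:=\om_{\beta_*,L}^n/\cV$ is the product of $ny^{n-1}dy$ on $(0,1)$ with the normalized measure of the link. Define
\[\Upsilon_\ep(\zeta)=\Upsilon\big(\ep^{\frac1{2\beta_*}}\zeta\big),\qquad L_\ep=\{\Phi_L\ge\sqrt\ep\}\subset L^\times.\]

\begin{lem}\label{compare}
As $\ep\to0$, we have $\Upsilon_\ep^*x=(1+o(1))\Phi_L$ and $\Upsilon_\ep^*g_\ep=(1+o(1))g_*$ uniformly on $L_\ep$. The set $M\setminus\Upsilon_\ep(L_\ep)$ lies in $\{x\le2\sqrt\ep\}$, and its $\mu_\ep$-measure tends to $0$.
\end{lem}

\begin{proof}
Let $U^\perp$ be the component of a tangent vector $U$ orthogonal to $\nabla\Phi$ and $J\nabla\Phi$. With Tian-Yau norms on the right, the eigenvalues above give
\[\ep^{-1}(1+x)^2g_\ep(U,U)=(1+\ep H)|U|^2+\ep|\partial\Phi|^2|U^\perp|^2.\]
This is the squared length of the vector $(\sqrt{1+\ep H}\,|U|,\ \sqrt\ep\,|\partial\Phi||U^\perp|)\in\mathbb R^2$. The same formula holds on the cone, with $H=0$. Under $\Upsilon$, the Ricci flat metrics, their complex structures and their potentials agree up to a relative error $O(R^{-1-\sigma})$, for $\sigma$ small, while $|\partial\Phi|=O(R)$. The two vectors of $\mathbb R^2$ thus differ by $O(R^{-\sigma})|U|$, and the first has length at least $|U|$. So $\Upsilon^*g_\ep$ equals the metric of $dd^c\log(1+\ep\Phi_L)$ up to a factor $1+O(R^{-\sigma})$, uniformly in $\ep$. After dilation, $L_\ep$ corresponds to $R\ge\ep^{-1/4}$, which gives the first assertions. The last one follows because $\mu_\ep$ and $\mu_*$ both have mass $1$.
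\end{proof}

\subsection{Sobolev and Poincar\'e inequalities}
By the theorems of Lichnerowicz and Matsushima \cite{Mat}, the nonzero eigenvalues of $-\Delta_{\om_B}$ on $D$ are at least $n$, and the eigenfunctions with eigenvalue $n$ have holomorphic gradients. Let $\theta_1,\dots,\theta_\ell$ be an orthonormal basis of the latter. We pull them back to $L$ and extend them smoothly to $X$. On $L^\times$ as well as on $X$, set
\[\tau_0=(n+1)y-n,\qquad\tau_i=y\theta_i\quad(1\le i\le\ell),\qquad\cE=\mathrm{Span}(1,\tau_0,\dots,\tau_\ell),\]
and let $\Pi$ be the $L^2$ projection onto $\cE^\perp$. On $L^\times$ these generators are orthogonal. On $X$ they are continuous and uniformly bounded, and their Gram matrix converges to the one on $L^\times$ by Lemma~\ref{compare}. Hence $\Pi$ is bounded on $C^0(X)$, uniformly for small $\ep$.

\begin{prop}\label{linear}
There are $C>0$ and $\delta_0\in(0,1)$ such that, for small $\ep$ and all bounded functions $u$ on $M$ with $\|\partial u\|_2<\infty$,
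\begin{align}
\|u\|_{\frac{2n}{n-1}}&\le C(\|\partial u\|_2+\|u\|_2),\label{sob}\\
\|\partial u\|_2^2&\ge(n+1-o(1))\|u\|_2^2+\delta_0\|\Pi u\|_2^2\qquad\text{if }\textstyle\int u=0.\label{poin}
\end{align}
Here $o(1)$ tends to $0$ with $\ep$, independently of $u$.
\end{prop}

\begin{proof}
Near $D$, the cone metric $g_*$ is bi-Lipschitz to a smooth metric for which $D$ has real codimension two. By Lemma~\ref{compare}, $D$ has zero capacity for $g_\ep$, and we can approximate $u$ by functions in $C_c^\infty(M)$.

\smallskip
{\it Step 1. Sobolev inequality.}
On $\{x\le2\}$, $g_\ep$ is uniformly equivalent to $\ep g_{\rm TY}$, whose Euclidean Sobolev constant does not depend on $\ep$. On $\{x\ge1\}$, it is uniformly equivalent to $g_*$ on part of a fixed disc bundle. A cut-off function of $x$ between these regions has uniformly bounded gradient, and \eqref{sob} follows.

\smallskip
{\it Step 2. The model.}
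We claim that every $u\in C_c^\infty(L^\times)$ satisfies, for $g_*$ and $\mu_*$,
\begin{equation}\label{gap}
\|\partial u\|_2^2\ge(n+1)\Big(\|u\|_2^2-\big(\textstyle\int u\,d\mu_*\big)^2\Big)+\delta_0\|\Pi u\|_2^2.
\end{equation}
Expand $u$ in Fourier modes $k\in\mathbb Z$ along the circles, and then in eigensections of $\frac12(\partial^*\partial+\dbar^*\dbar)$ on $L^{-k}\to(D,\om_B)$. By \eqref{model}, a component with eigenvalue $\Lambda$ contributes to $\|\partial u\|_2^2$ through the quadratic form on $L^2(ny^{n-1}dy)$ of the operator
\[P_{m,\Lambda}=-y^{1-n}\frac{d}{dy}\,y^n(1-y)\frac{d}{dy}+\frac{m^2}{4y(1-y)}+\frac\Lambda y,\qquad m=\frac{|k|}{\beta_*}.\]
The operator $P_{0,0}$ is symmetric and triangular on $\mathbb R[y]$, and so is $P_{0,n}$ on $y\mathbb R[y]$. Both spaces are dense, and the eigenvalue in degree $d$ is $d(d+n)$. The eigenfunctions with $d\le1$ account exactly for $\cE$, and the others have eigenvalue at least $2n+4$. For $\Lambda>n$, we get
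\[P_{0,\Lambda}\ge P_{0,n}+(\Lambda-n)\ge n+1+(\Lambda-n).\]
If $k\ne0$, then $m\ge1/\beta_*>1$, and $\Lambda\ge m(n-1)/2$ by the Bochner-Kodaira identity. The positive function $\sqrt{y(1-y)}$ is an eigenfunction of $P_{1,(n-1)/2}$ with eigenvalue $n+1$, so this operator is at least $n+1$ on $C_c^\infty(0,1)$. Hence $P_{m,\Lambda}\ge n+1+(\beta_*^{-2}-1)$. This proves \eqref{gap}.

\smallskip
{\it Step 3. Transfer to $M$.}
Let $\eta$ be a fixed cut-off function of $\log\Phi_L/\log\ep$ which is supported in $L_\ep$ and equals $1$ on $\{\Phi_L\ge\ep^{1/4}\}$. Then $\int|d\eta|^{2n}d\mu_*=O(|\log\ep|^{1-2n})$. Put $u'=\eta\,\Upsilon_\ep^*u$, and normalize $\|\partial u\|_2+\|u\|_2=1$. By H\"older's inequality, \eqref{sob} and Lemma~\ref{compare}, we have $\|\partial u'\|_2\le\|\partial u\|_2+o(1)$. For the same reasons, the $L^2$ norms of $u$ and $u'$, and their products with $1,\tau_0,\dots,\tau_\ell$, differ by $o(1)$. So \eqref{gap} for $u'$ implies \eqref{poin}.
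\end{proof}

\section{The error and the obstructions}

\subsection{The dilations}
Applying $\ep\partial_\ep$ to the logarithm of \eqref{vol} gives $\Delta y=-\tau_0+\ep H/(1+\ep H)$. Consequently
\begin{equation}\label{tau}
|\Delta\tau_0+(n+1)\tau_0|\le(n+1)f.
\end{equation}
For $k\in\{n-1,n\}$, set
\[I_k(\ep):=\ep^n\int_M\frac{|A|^2\,dV}{(1+\ep\Phi)^k}=k\,\ep^n\int_0^\infty\frac{N(r/\ep)\,dr}{(1+r)^{k+1}},\]
where $|A|$ is still the Tian-Yau norm. Let $\nu_1=\min(\nu,n)>1$. By Theorem~\ref{TY}(iii), the ratio $N(r/\ep)/N(1/\ep)$ tends to $r^{n-\nu_1}$ and is at most $C(1+r)^\gamma$ for some $\gamma<n-1$. Dominated convergence yields
\begin{equation}\label{Ik}
I_k(\ep)\sim c_k\,\ep^nN(1/\ep)\quad\text{as }\ep\to0,\qquad c_k>0.
\end{equation}
The function $I_n$ is continuous and increasing. For small $t>0$ we may therefore define $\hat\ep=\hat\ep(t)$ by
\[I_n(\hat\ep)=\frac{n^2\cV}{n+1}\,t.\]
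From \eqref{Ik} and Theorem~\ref{TY}(iii) we read off that
\begin{equation}\label{rate}
\hat\ep/\ep_\beta\ \text{ has a finite positive limit as }t\to0,\qquad\text{and}\qquad t=o(\hat\ep).
\end{equation}
In what follows $\ep$ lies in $\mathcal J:=[\hat\ep/2,2\hat\ep]$, and all estimates are uniform in $\ep\in\mathcal J$ as $t\to0$.

\begin{prop}\label{error}
We have $\|f\|_1=O(t)$, $\|f\|_2^2=o(t)$, $\|f\|_{2n}=o(\ep)$, and
\[\int f\tau_0=\frac{nt}{n+1}\Big(1-(\ep/\hat\ep)^{\nu_1}+o(1)\Big).\]
\end{prop}

\begin{proof}
Let $G(x)=(1+x)^{-k}$ with $k\in\{n-1,n\}$. We integrate by parts in the Tian-Yau metric, using $\Delta H=-|A|^2$ and $|\partial\Phi|^2=\Phi-H$:
\[I_k(\ep)=-\ep^n\int_M\ep H\,\big(nG'+(x-\ep H)G''\big)\,dV.\]
There is no contribution from infinity, since $G=O(R^{2-2n})$ and $H=O(R^{-\sigma})$ with derivatives. In view of \eqref{vol}, the two cases read
\[I_{n-1}(\ep)=n(n-1)\cV\int\ep H,\qquad I_n(\ep)=-n\cV\int\ep H\,(\tau_0+O(\ep)).\]
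With \eqref{Ik}, the first identity gives $\|\ep H\|_1=O(t)$, hence $\|\ep H\|_2^2=O(\ep t)$. The second then gives
\[\int\log(1+\ep H)\,\tau_0=-\frac{I_n(\ep)}{n\cV}+o(t)=-\frac{nt}{n+1}(\ep/\hat\ep)^{\nu_1}+o(t).\]
Also $\|H\|_{2n}\to0$, because $H$ tends to $0$ at infinity and compact subsets of $M$ have measure $o(1)$. Finally, by Lemma~\ref{compare}, $\vp_\ep=-\log(1-y)$ is bounded in $L^{2n}$ and
\[\int\vp_\ep\tau_0\longrightarrow n\int_0^1\log(1-y)\,\big(y^n(1-y)\big)'\,dy=\frac n{n+1}.\]
Since $t=o(\ep)$, all the assertions follow.
\end{proof}

\subsection{The other vector fields}
The next lemma computes the log Futaki invariant, in a form which applies to bounded potentials.

\begin{lem}\label{futaki}
Let $\xi$ be a real holomorphic vector field on $X$ tangent to $D$, and let $t\ge0$ and $\ep\in(0,1]$ be arbitrary. Let $u$ be bounded and $\om_\ep$-psh. Suppose that $\vp=\vp_\ep+u$ solves $(dd^c\vp)^n=e^{k-\lambda\vp}dV$, where $k\in C^\infty(M)$ and both $k$ and $\xi k$ are bounded. Then
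\[\frac1\cV\int_M(\xi k)\,(dd^c\vp)^n=\frac{t}{n+1}\,\chi(\xi).\]
\end{lem}

\begin{proof}
Let $\gamma_s$ be the flow of $\xi$, and let $m=(dd^c\vp)^n/\cV\le C\mu_\ep$. The field $\xi$ is bounded for $g_\ep\le\ep g_{\rm TY}/(1+x)$, and $\xi\vp_\ep$ is bounded. Thus $\xi\vp\in L^2(\mu_\ep)$. For $|s|\le1$, the functions $\gamma_s^*\vp-\vp$ are uniformly bounded, and $\gamma_s^*\mu_\ep\le C\mu_\ep$ by \eqref{vol}. It follows that $(\gamma_s^*\vp-\vp)/s\to\xi\vp$ in $L^2(\mu_\ep)$.

Recall from \cite{GZ} that the Monge-Amp\`ere energy
\[E(\vp',\vp)=\frac1{(n+1)\cV}\sum_{i=0}^n\int_M(\vp'-\vp)\,(dd^c\vp')^i\wedge(dd^c\vp)^{n-i}\]
is a cocycle, is invariant under automorphisms, and satisfies $E(\vp',\vp)\le\int(\vp'-\vp)\,dm$. The first two properties give $E(\gamma_s^*\vp,\vp)=cs$, with $c$ independent of $u$ and $\ep$. The third, used for both signs of $s$, gives $c=\int\xi\vp\,dm$. Differentiating the constant function $s\mapsto\int_M\gamma_s^*(e^{k-\lambda\vp}dV)$ at $0$, we obtain
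\[\int\xi k\,dm=\lambda c-\chi(\xi).\]
By \eqref{vol}, this applies in particular to $u=0$, $t=0$ and $k=\log(\ep^n(1+\ep H))$, for which $\xi k=O(\ep)$. Letting $\ep\to0$ gives $(n+1)c=\chi(\xi)$, and the lemma follows.
\end{proof}

\section{Resolution of the Monge-Amp\`ere equation}

\subsection{Two estimates}
Ko\l odziej \cite{K1,K2,K3} proved that a measure of the right mass with density in $L^q(X)$, $q>1$, is the Monge-Amp\`ere measure of a continuous potential in a given K\"ahler class. The potential is unique up to a constant, and a H\"older seminorm of it is controlled by the $L^q$ norm of the density. The density of $\mu_\ep$ is $O(|s_D|^{2\beta_*-2})$. So, given $\rho\in C^0(X)$ with $\rho\ge-1$ and $\int\rho=0$, there is a unique continuous $\om_\ep$-psh function $u$ with
\begin{equation}\label{CY}
(\om_\ep+dd^cu)^n=(1+\rho)\,\om_\ep^n,\qquad\int u=0.
\end{equation}
We regard $(\Delta u)\mu_\ep$ as the signed measure $n\,dd^cu\wedge\om_\ep^{n-1}/\cV$.

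\begin{lem}\label{two}
We have $\|u\|_\infty\le C\|\rho\|_{2n}$, and the measure $(\Delta u-\rho)\mu_\ep$ has total variation at most $2n\|\rho\|_2^2$.
\end{lem}

\begin{proof}
The first estimate is Yau's argument. Multiplying \eqref{CY} by $u|u|^{q-2}$, $q\ge2$, and integrating by parts gives
\[(q-1)\int|u|^{q-2}|\partial u|^2\le n\int|u|^{q-1}|\rho|.\]
For $q=2$, Proposition~\ref{linear} yields $\|u\|_{2n/(n-1)}\le C\|\rho\|_2$. Put $m_q=\max(\|u\|_q,\|\rho\|_{2n})$ and $p=\frac{2n}{2n-1}<\frac n{n-1}$. H\"older's inequality and \eqref{sob} give $m_{qn/(n-1)}\le(Cq)^{1/q}m_{qp}$. By iteration, $\|u\|_\infty\le Cm_{2p}\le C\|\rho\|_{2n}$.

The arithmetic-geometric mean inequality $(\om_\ep+dd^cu)\wedge\om_\ep^{n-1}\ge(1+\rho)^{1/n}\om_\ep^n$ holds for bounded potentials \cite{Din}. As $(1+\rho)^{1/n}\ge1+\rho/n-\rho^2$, the measure $(\Delta u-\rho+n\rho^2)\mu_\ep$ is nonnegative. Its mass is $n\|\rho\|_2^2$, which proves the second estimate.
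\end{proof}

\subsection{The a priori estimate}
Let $\mathcal B$ be the closed ball of radius $\hat\ep$ in $C^0(X)$. The function $e^{-f}$ is continuous on $X$. To $(v,\ep)\in\mathcal B\times\mathcal J$ we associate
\[Z=\int e^{-\lambda v-f},\qquad\rho=Z^{-1}e^{-\lambda v-f}-1,\]
and the solution $u=u(v,\ep)$ of \eqref{CY}. Equation \eqref{MA} holds if $u=v$.

\begin{prop}\label{apriori}
Suppose that $v=a\,\Pi u$ for some $a\in[0,1]$. Then $Z=1+o(1)$, $\|\rho\|_2=o(1)$,
\[\|u\|_\infty=o(\ep)\qquad\text{and}\qquad(n+1)\int u\tau_0=\int f\tau_0+o(t).\]
\end{prop}

\begin{proof}
Since $f\ge0$ and $|v|\le\hat\ep$, we have pointwise
\begin{equation}\label{taylor}
e^{-\lambda v-f}=1-\lambda v+O(v^2+f)=1-\lambda v-f+O(v^2+f^2).
\end{equation}
As $\int v=0$, this gives $Z=1+O(\|v\|_2^2+\|f\|_1)$, and then
\[\|\rho\|_q\le C(\|v\|_q+\|f\|_q)\quad(q=2,2n),\qquad\|\rho+\lambda v\|_2\le o(1)\|v\|_2+C\|f\|_2.\]
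In particular $\|\rho\|_{2n}=O(\ep)$, and $\|u\|_\infty=O(\ep)$ by Lemma~\ref{two}.

\smallskip
{\it Step 1. The $L^2$ bound.}
We have $\|v\|_2\le\|u\|_2$ and $\int uv\le\|\Pi u\|_2^2$. By Lemma~\ref{two},
\begin{align*}
\|\partial u\|_2^2=-\int u\,\Delta u&\le-\int u\rho+2n\|u\|_\infty\|\rho\|_2^2\\
&\le(n+1)\|\Pi u\|_2^2+o(1)\|u\|_2^2+C\|f\|_2\big(\|u\|_2+\|f\|_2\big).
\end{align*}
Comparing with \eqref{poin}, we get $(\delta_0-o(1))\|u\|_2^2\le C\|f\|_2(\|u\|_2+\|f\|_2)$. Thus
\begin{equation}\label{L2}
\|u\|_2+\|v\|_2+\|\rho\|_2\le C\|f\|_2.
\end{equation}

{\it Step 2. The uniform bound.}
By \eqref{L2} and Proposition~\ref{error}, $\|v\|_2=o(\ep)$. Interpolating with $\|v\|_\infty\le\hat\ep$ gives $\|v\|_{2n}=o(\ep)$. Hence $\|u\|_\infty\le C\|\rho\|_{2n}=o(\ep)$.

\smallskip
{\it Step 3. The component along $\tau_0$.}
The function $1-y=e^{-\vp_\ep}$ is bounded and $\om_\ep$-psh, so $\int u\,\Delta\tau_0=\int\tau_0\,\Delta u$. By \eqref{tau} and Lemma~\ref{two},
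\[(n+1)\int u\tau_0=-\int\rho\tau_0+O\big(\|u\|_\infty\|f\|_1+\|\rho\|_2^2\big)=-\int\rho\tau_0+o(t).\]
Since $\int v\tau_0=0$, the second expansion in \eqref{taylor} gives
\[Z\int\rho\tau_0=(1-Z)\int\tau_0-\int f\tau_0+o(t).\]
We conclude because $1-Z=O(t)$ and $\int\tau_0=o(1)$.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{exist}
Assume the hypotheses of the Main Theorem and \eqref{F}. For every small $t>0$, there is $\ep=(1+o(1))\hat\ep$ for which \eqref{MA} has a continuous $\om_\ep$-psh solution $u$, with $\|u\|_\infty=o(\ep)$ and $Z=1+o(1)$.
\end{prop}

\begin{proof}
Fix $t$. Let $r:C^0(X)\to\mathcal B$ be the radial retraction and $r':\mathbb R\to\mathcal J$ the nearest point retraction. Define a self-map of $\mathcal B\times\mathcal J$ by
\[\mathcal T(v,\ep)=\Big(r(\Pi u),\ r'\big(\ep+\textstyle\int u\tau_0\big)\Big),\qquad u=u(v,\ep).\]
The functions $\vp_\ep-\vp_{\hat\ep}$, $e^{-f}$, $\tau_i$ and $\mu_\ep/\mu_{\hat\ep}$ depend continuously on $\ep$ in $C^0(X)$. Ko\l odziej's H\"older estimate shows that $\mathcal T$ has relatively compact image. Together with uniqueness and the continuity of the Monge-Amp\`ere operator under uniform limits, it also shows that $\mathcal T$ is continuous. Schauder's theorem provides a fixed point $(v,\ep)$.

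Proposition~\ref{apriori} applies to this point. First, $\|\Pi u\|_\infty=o(\hat\ep)$, so $v=\Pi u$. Next, by Proposition~\ref{error},
\[\int u\tau_0=\frac{nt}{(n+1)^2}\Big(1-(\ep/\hat\ep)^{\nu_1}+o(1)\Big).\]
This is positive if $\ep=\hat\ep/2$ and negative if $\ep=2\hat\ep$, and neither is possible at a fixed point. So $\ep$ is interior to $\mathcal J$. Hence $\int u\tau_0=0$ and $\ep/\hat\ep\to1$.

It remains to show that $k:=\lambda(u-v)\in\cE$ vanishes. By hypothesis, the gradient $\nabla\theta_i$ on $(D,\om_B)$ extends to a real holomorphic vector field $\xi_i$ on $X$. The potential $\vp=\vp_\ep+u$ solves $(dd^c\vp)^n=Z^{-1}\ep^ne^{k-\lambda\vp}dV$. Using Lemma~\ref{futaki} and \eqref{F}, we have
\[\int k=0,\qquad\int k\tau_0=0,\qquad\int(\xi_ik)(1+\rho)=0\quad(1\le i\le\ell).\]
This is a square linear system for the coordinates of $k$ in the basis $(1,\tau_0,\dots,\tau_\ell)$. Let us compute its limit. We have $\xi_iy=y(1-y)\,\xi_i\log\Phi$ near $D$, and $\xi_iy$ is uniformly bounded on $M$. By Theorem~\ref{TY}(i), $\xi_i\log\Phi$ extends continuously to $D$, where it equals the derivative of $\log\Phi_L$ along the linear vector field induced on $L$. This derivative is $2\theta_i$ plus a constant, since its $dd^c$ is $\mathcal L_{\nabla\theta_i}\om_B=2dd^c\theta_i$. By Lemma~\ref{compare} and $\|\rho\|_2\to0$, the matrix of the system converges to a block triangular matrix with diagonal blocks
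\[1,\qquad\int\tau_0^2\,d\mu_*,\qquad\Big(\int\big(2y(1-y)\theta_i\theta_{i'}+y\langle\nabla\theta_i,\nabla\theta_{i'}\rangle_{\om_B}\big)\,d\mu_*\Big)_{1\le i,i'\le\ell}.\]
These blocks are positive definite. Therefore $k=0$ for small $t$, that is, $u=v$.
\end{proof}

\subsection{Proof of the main theorem}
To pass from uniform to smooth convergence we use Savin's theorem \cite[Theorem~1.1]{Sav}, in the same way as \cite{CSz}. It concerns a degenerate elliptic equation which has $0$ as a solution and is $C^2$ and uniformly elliptic near the zero jet. It states that a solution on a ball with small enough uniform norm is as small as we wish in $C^{2,1/2}$ on the half ball.

\begin{lem}\label{savin}
Let $\om_i$ be K\"ahler forms on an open subset of $\mathbb C^n$ converging smoothly to a K\"ahler form. Let $f_i\to0$ smoothly, and let $\lambda_i$ be a bounded sequence. Suppose that $u_i$ are smooth, $\om_i+dd^cu_i>0$, and $(\om_i+dd^cu_i)^n=e^{-\lambda_iu_i-f_i}\om_i^n$. If $u_i\to0$ uniformly, then $u_i\to0$ in $C^\infty_{\rm loc}$.
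\end{lem}

\begin{proof}
On a small ball, the Dirichlet problem for $\Delta_{\om_i}+\lambda_i$ is uniformly invertible. The implicit function theorem gives solutions $u_i'$ of the same equations which tend to $0$ in $C^5$. With $\om_i'=\om_i+dd^cu_i'$, the difference $\psi_i=u_i-u_i'$ solves $(\om_i'+dd^c\psi_i)^n=e^{-\lambda_i\psi_i}(\om_i')^n$. Savin's theorem gives $\psi_i\to0$ in $C^{2,1/2}$ on a smaller ball, and we conclude by bootstrapping.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A $\keb$ metric with $\beta>\beta_*$ has a bounded potential, and it satisfies the equation of Lemma~\ref{futaki} with $k$ constant and $t>0$. Its existence therefore implies \eqref{F}. From now on we assume \eqref{F}.

\smallskip
{\it Item 1.} Take $\om_\beta=\om_\ep+dd^cu$, with $\ep$ and $u$ given by Proposition~\ref{exist}. We saw after \eqref{MA} that it is a $\keb$ metric.

\smallskip
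{\it Item 3.} On compact subsets of $M$, we have $\ep^{-1}\om_\ep\to\om_{\rm TY}$ and $f+\log Z\to0$ smoothly, while $u/\ep\to0$ uniformly. Lemma~\ref{savin} gives $\ep^{-1}\om_\beta\to\om_{\rm TY}$. By \eqref{rate}, $\ep/\ep_\beta$ has a finite positive limit, which we absorb into the factor of $\om_{\rm TY}$.

\smallskip
{\it Item 2.} Let $g_\beta$ be the metric of $\om_\beta$. In the dilated charts $(\ep^{-1/(2\beta_*)}z,w)$, we have $x\to\Phi_L$, $f\to0$ and $\Upsilon_\ep\to\mathrm{id}$, smoothly on compact subsets of $(z\ne0)$. So Lemma~\ref{savin} gives
\begin{equation}\label{smooth}
\Upsilon_\ep^*g_\beta\to g_*\quad\text{in }C^\infty_{\rm loc}(L^\times).
\end{equation}
By \cite[Corollary~1.1 and \S5]{Dat}, any two points of $M$ are joined by a $g_\beta$-minimizing geodesic contained in $M$, and the comparison theorems of Myers and Bishop-Gromov hold. Thus the diameter is bounded, and balls of radius $\eta\le1$ have volume at least $c\eta^{2n}$. As $g_\beta$ and $g_*$ have the same total volume, \eqref{smooth} provides for each $\eta>0$ a compact set $K\subset L^\times$ such that $\Upsilon_\ep(K)$ is $\eta$-dense in $(X,g_\beta)$ for small $t$.

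Identify points by $\Upsilon_\ep$, and let $d_\beta,d_\ep,d_*$ be the three distances. It remains to prove that $d_\beta(p,q)\to d_*(p,q)$ for $p,q\in L^\times$; the convergence is then uniform on $K\times K$ by \eqref{smooth}. The inequality $\limsup d_\beta\le d_*$ follows from \eqref{smooth}. Lemma~\ref{compare} gives $\liminf d_\ep\ge d_*$, since a path leaving $\Upsilon_\ep(L_\ep)$ has length at least $d_*(p,x_\infty)+d_*(x_\infty,q)-o(1)$. So it suffices to show that $d_\ep(p,q)\le d_\beta(p,q)+o(1)$.

Let $e\ge0$ be the smallest function with $g_\ep\le(1+e)g_\beta$. We have $e\le\tr_{\om_\beta}\om_\ep$, and $\int_M\tr_{\om_\beta}\om_\ep\;\om_\beta^n=n\cV$ because the two forms are cohomologous. By \eqref{smooth}, all but an arbitrarily small part of this integral comes from a large compact subset of $L^\times$, on which $e\to0$ uniformly. Therefore $\int_Me\,\om_\beta^n\to0$.

We finish as in the segment inequality of \cite{CC}. Fix a small $\eta>0$, and let $\gamma_{q'}$ be the $g_\beta$-minimizing geodesic from $p$ to $q'$, which is unique for almost every $q'$. In polar coordinates at $p$, the volume density divided by $r^{2n-1}$ is nonincreasing along minimizing geodesics. Hence
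\[\int_M\Big(\int_{\gamma_{q'}\setminus B(p,\eta)}e\Big)\,\om_\beta^n(q')\le C\eta^{1-2n}\int_Me\,\om_\beta^n\longrightarrow0.\]
Since $e\to0$ uniformly on $B(p,\eta)\cup B(q,\eta)$, we can choose $q'\in B(q,\eta)$ with $\int_{\gamma_{q'}}e\to0$, and we obtain $d_\ep(p,q)\le d_\beta(p,q)+2\eta+o(1)$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{An example}\label{sec ex}

This section shows that \eqref{F} does not follow from the other hypotheses.

\begin{thm}\label{example}
There are a Fano manifold $X$ of dimension $6$ and a smooth K\"ahler-Einstein divisor $D$ with $-K_X\sim4D$ such that $\Aut(X,D)\to\Aut(D)\simeq\mathbb C^*$ is surjective and \eqref{F} fails. In particular, $(X,D)$ has no $\keb$ metric for any $\beta\in(\beta_*,1)=(\frac12,1)$.
\end{thm}

We obtain $D$ by deforming a fivefold with an action of $G=\mathrm{PGL}_2(\mathbb C)$, on the model of Donaldson's study of the Mukai-Umemura threefold \cite[\S5]{Don}.

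\subsection{A K\"ahler-Einstein section of the spinor tenfold}
We recall some classical facts about the spinor tenfold $S\subset\PP^{15}$, see for instance \cite{Kuz}. It has degree $12$, $K_S=\cO(-8)$, and $H^4(S,\mathbb Z)$ is generated by the square of the hyperplane class. The space $\mathbb S=H^0(S,\cO(1))$ is a half-spin representation of $\mathfrak{so}_{10}$. The coordinate ring of $S$ is Cohen-Macaulay, and its ideal is generated by ten quadrics spanning the representation $\mathbb C^{10}$. The dual variety $S^\vee\subset\PP(\mathbb S)$ is the closed orbit. Consequently, a subspace $K\subset\mathbb S$ with $\PP(K)\cap S^\vee=\emptyset$ cuts out a smooth section $S_K$ of codimension $\dim K$.

Let $V_d$ be the space of binary forms of degree $d$. Under the principal $\mathfrak{sl}_2\subset\mathfrak{so}_{10}$,
\[\mathbb C^{10}=V_8\oplus V_0,\qquad\mathbb S=V_{10}\oplus V_4,\qquad\mathfrak{so}_{10}=\mathfrak{sl}_2\oplus\mathfrak m,\quad\mathfrak m=V_6\oplus V_8\oplus V_{10}\oplus V_{14}.\]
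A regular unipotent element has a single fixed point in $S^\vee$, here the highest weight line of $V_{10}$. By Borel's fixed point theorem, $\PP(V_4)$ misses $S^\vee$. So $Y:=S_{V_4}\subset\PP(V_{10})$ is a smooth $G$-invariant fivefold with $K_Y=\cO(-3)$. The Cohen-Macaulay property gives $h^0(\cO_Y(2))=126-70=56$, so the ten quadrics remain independent in $\mathrm{Sym}^2V_{10}$, and
\begin{equation}\label{sections}
H^0(\cO_Y(1))=V_{10},\qquad H^0(\cO_Y(2))=V_{20}\oplus V_{16}\oplus V_{12}\oplus V_4.
\end{equation}

\begin{lem}
The manifold $Y$ has an $\mathrm{SO}(3)$-invariant K\"ahler-Einstein metric.
\end{lem}

\begin{proof}
By Tian's criterion \cite{Tia}, it suffices to show that the $\mathrm{SO}(3)$-equivariant alpha invariant exceeds $5/6$. By Demailly's theorem \cite[Appendix~A]{CS1}, this invariant is the infimum of $\frac k3\,\mathrm{lct}(\mathfrak a)$ over the base ideals $\mathfrak a$ of $G$-invariant linear systems in $|\cO_Y(k)|$, $k\ge1$. We show that it is at least $14/15$, by the method of minimal centers used in \cite{CS2}.

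Suppose that $k\,\mathrm{lct}(\mathfrak a)<14/5$. Let $Q$ be a minimal log canonical center of $\mathfrak a^{\mathrm{lct}(\mathfrak a)}$; it is invariant because $G$ is connected. The usual tie-breaking gives an effective $\mathbb Q$-divisor $B\equiv\cO_Y(c)$, with $c<14/5$, such that $(Y,B)$ is log canonical with multiplier ideal $\mathcal I_Q$. By \cite{Kaw}, $Q$ is normal with rational singularities, and $(K_Y+B)|_Q-K_Q$ is a limit of effective classes. Nadel vanishing gives $H^i(\mathcal I_Q(m))=0$ for $i>0$ and $m\ge0$. So for $m\ge0$, the sheaf $\cO_Q(m)$ has no higher cohomology, and its sections extend to $Y$. In particular $H^0(\cO_Q(1))=V_{10}$. Recall that the orbits of dimension less than $3$ in $\PP(V_{10})$ are those of the monomials, and that there is no fixed point.

\smallskip
$\bullet$ If $\dim Q=1$, then $Q$ is the rational normal curve of degree $10$. Subadjunction gives $10(c-3)\ge-2$, that is, $c\ge14/5$.

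\smallskip
$\bullet$ If $\dim Q=2$, then $Q$ consists of the forms $l_1^{10-a}l_2^a$, for some $1\le a\le5$. Being normal, it is $\PP^1\times\PP^1$ polarized by $\cO(10-a,a)$ if $a<5$, or $\PP^2$ polarized by $\cO(5)$ if $a=5$. In all cases $h^0(\cO_Q(1))>11$.

\smallskip
$\bullet$ If $\dim Q=3$, then $Q$ has a dense orbit. Contraction with $\Lambda^3\mathfrak{sl}_2$ embeds the canonical sheaf $\om_Q$ as an invariant ideal of $\cO_Q$, which is proper since $h^0(\om_Q)=h^3(\cO_Q)=0$. Thus $H^0(\om_Q(1))$ is a proper subrepresentation of $V_{10}$, hence zero. By duality and vanishing, the Hilbert polynomial $P$ of $Q$ has $P(-1)=-h^0(\om_Q(1))=0$. Therefore
\[\deg Q=P(2)-3P(1)+3P(0)-P(-1)=P(2)-30.\]
By the Lefschetz theorem, $\deg Q$ is divisible by $12$, so $P(2)\in\{42,54\}$. But \eqref{sections} shows that $P(2)$ is the sum of a subset of $\{21,17,13,5\}$, and neither value is such a sum.

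\smallskip
$\bullet$ If $\dim Q=4$, then $Q\le B$, so $Q$ is cut out by an invariant section of $\cO_Y(1)$ or $\cO_Y(2)$. By \eqref{sections} there is none.

\smallskip
Each case leads to a contradiction.
\end{proof}

\subsection{The pair $(X,D)$}

\begin{proof}[Proof of Theorem~\ref{example}]
By Bott's theorem, $T_S(-i)$ is acyclic for $1\le i\le5$: the shifted weight $(5,4,2,1,0)-\frac i2(1,1,1,1,1)$ is singular. So for a smooth section $S_K$ with $\dim K=5$, the Koszul complex gives $H^0(T_S|_{S_K})=\mathfrak{so}_{10}$. The normal sequence then identifies $\mathfrak{aut}(S_K)$ with the stabilizer of $K$ in $\mathfrak{so}_{10}$.

The algebra $\mathfrak{aut}(Y)$ is reductive \cite{Mat}. As an $\mathfrak{sl}_2$-module, it contains no $V_0$ and a single $V_2$, so it is a simple Lie algebra. It has irreducible representations $V_4$ and $\mathbb S/V_4$, of dimensions $5$ and $11$. The first leaves $\mathfrak{sl}_2$, $\mathfrak{so}_5$ and $\mathfrak{sl}_5$, and the second forces $\mathfrak{aut}(Y)=\mathfrak{sl}_2$. Hence $\mathfrak m$ injects into $\mathrm{Hom}(V_4,V_{10})$, and $\mathrm{Hom}(V_4,V_{10})=\mathfrak m\oplus V_{12}$.

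Let $T\subset G$ be the diagonal torus, and let $\psi\in V_{12}$ be a nonzero vector of weight zero. It is fixed by the normalizer of $T$. Let $K_s\subset\mathbb S$ be the graph of $s\psi$, and put $D=S_{K_s}$ for small $s\ne0$. This is a small deformation of $Y$, equivariant under $\mathrm O(2)\subset\mathrm{SO}(3)$. The kernel of the linearized K\"ahler-Einstein operator on $Y$ is $\mathfrak{so}(3)$, which has no nonzero $\mathrm O(2)$-invariant vector. By the implicit function theorem for invariant potentials, $D$ is K\"ahler-Einstein.

If $\eta'+\eta''\in\mathfrak{sl}_2\oplus\mathfrak m$ stabilizes $K_s$, then
\[\eta''+s\,\eta'\cdot\psi=O(|s||\eta''|)\quad\text{in }\mathfrak m\oplus V_{12}.\]
For small $s\ne0$ this gives $\eta''=0$ and $\eta'\cdot\psi=0$. Thus $\Aut(D)=T$.

Let $l_{-2},\dots,l_2$ be a basis of $K_s$ in which $l_i$ has weight $i$ for $T$, and let $X\subset S$ be cut out by $l_{-2},l_{-1},l_0,l_1$. It is a smooth $T$-invariant sixfold, because $\PP(K_s)$ misses $S^\vee$. We have $D=X\cap(l_2=0)$ and $-K_X\sim4D$, and $\Aut(X,D)\to\Aut(D)=T$ is surjective. Finally, $\Omega$ is the iterated residue along $X$ of the invariant section of $K_S(8)$ divided by $l_{-2}l_{-1}l_0l_1l_2^4$. It has weight $-6$, so $T$ does not preserve $dV$.
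\end{proof}

\end{document}
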